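\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\vn}{v}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ah}{\widehat\alpha}
\newcommand{\CC}{\mathbb C}
\new�command

\begin{document}

\title{Asymptotic behaviour of the $\mathrm v$-number of symbolic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\vn$-number of the powers of a graded ideal is eventually linear, by a theorem of Ficarra--Sgroi and Conca. Its extensions to symbolic powers require the symbolic Rees algebra to be Noetherian. We remove this hypothesis. For every nonzero proper graded ideal $I$ of a polynomial ring, or of a standard graded domain over a perfect field, we prove that $\vn(I^{(k)})=\ah(I)k+O(1)$, where $\ah(I)$ is the Waldschmidt constant. Every local $\vn$-function at a minimal prime is also linear up to a bounded error. For radical ideals of polynomial rings over perfect fields we determine the optimal error term, valid for all $k$. Finally, we show that the slope can be irrational, already for twelve fat points in the plane, and that at an embedded prime it need not exist in positive characteristic.
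\end{abstract}

\maketitle

\section*{Introduction}

Most asymptotic theorems on the powers of an ideal $I$ rest on the finite generation of its Rees algebra. Brodmann's theorem on the stability of $\Ass(I^k)$ \cite{B} is the classical example. The situation changes when one discards the embedded components of $I^k$ and passes to the symbolic powers
$$
I^{(k)}=\bigcap_{\p\in\Min(I)}(I^kR_\p\cap R).
$$
In 1959, Nagata \cite{Nag} showed that $\bigoplus_kI^{(k)}$ need not be finitely generated, even for points in the plane. It is therefore a basic problem to decide which asymptotic theorems survive for symbolic powers.

Let $R$ be a standard graded domain over a field $K$, let $L\subset R$ be a proper graded ideal, and let $\p\in\Ass(L)$. The \emph{local $\vn$-number} and the \emph{$\vn$-number} of $L$ are
$$
\vn_\p(L)=\min\{\deg f: f\text{ homogeneous},\ (L:f)=\p\},\qquad
\vn(L)=\min_{\p\in\Ass(L)}\vn_\p(L).
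$$
The $\vn$-number arose in the study of Reed--Muller-type codes \cite{CSTVV}. We write $\alpha(L)$ and $\omega(L)$ for the least and the largest degree of a minimal generator of $L$.

Ficarra and Sgroi \cite{FS1} and, independently, Conca \cite{Co} proved that the functions $\vn_\p(I^k)$ and $\vn(I^k)$ are eventually linear. By \cite{FS1}, the slope of the latter is $\alpha(I)$. Much subsequent work has aimed at the corresponding statement for symbolic powers. Eventual quasi-linearity for Noetherian filtrations was established in \cite{FS2,VS}. Kumar, Nanduri and Saha \cite{KNS} showed that, if the symbolic Rees algebra is Noetherian, then $\vn(I^{(k)})/k$ tends to the \emph{Waldschmidt constant}
$$
\ah(I)=\lim_{k\to\infty}\alpha(I^{(k)})/k .
$$
Mandal and Phukan \cite{MP} treated Noetherian graded families, and symbolic powers of monomial ideals are studied further in \cite{CHJV,Vu}. In all of these asymptotic results the relevant Rees algebra is finitely generated.

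In this article we prove asymptotic linearity without finite generation. We work with all the families $I_k=(I^k:J^\infty)$. These include the symbolic powers $I^{(k)}$, and also their variant $I^{\langle k\rangle}$ defined with $\Ass(I)$ in place of $\Min(I)$. We assume that $R$ is geometrically reduced over $K$. This is automatic if $K$ is perfect or if $R$ is a polynomial ring, and it allows $R$ to be singular.

In Section \ref{sec1} we show that a form which lies in $I_r$ but not in $I_k$ can be turned into a form with prime colon ideal, at a cost in degree proportional to $k-r$ (Proposition \ref{Prop:witness}). In Section \ref{sec2} we construct a substitute for the fractional power $f^t$ of a form $f$ (Theorem \ref{Thm:roots}). Together these results compare the local $\vn$-numbers of any two members of the family, in both directions. This comparison replaces finite generation, and in Section \ref{sec3} it yields our main theorem.\medskip

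\noindent\textbf{Theorem \ref{Thm:main}.} \emph{Let $I\ne0$ and $J$ be graded ideals of $R$, let $I_k=(I^k:J^\infty)$, and suppose that $I_1\ne R$.
\begin{enumerate}
\item[\textup{(a)}] For every $\p\in\Min(I_1)$ there is a real number $a_\p$ with $\vn_\p(I_k)=a_\p k+O(1)$.
\item[\textup{(b)}] $\vn(I_k)=\ah k+O(1)$, where $\ah=\lim_k\alpha(I_k)/k$.
\end{enumerate}}\medskip

In particular, all the local $\vn$-functions of the symbolic powers $I^{(k)}$ have a slope, and the least of these slopes is $\ah(I)$. It also follows that the comparison with the regularity suggested in \cite{FS1} holds for symbolic powers up to an additive constant (Corollary \ref{Cor:reg}).

In Section \ref{sec4} we find the optimal error term for radical ideals.\medskip

\noindent\textbf{Theorem \ref{Thm:radical}(a).} \emph{Let $I$ be a nonzero proper graded radical ideal of a polynomial ring over a perfect field. Let $h$ be the largest height of a minimal prime of $I$, and let $d=\omega(I)$. Then, for all $k\ge1$,
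$$
\ah(I)(k-1)\ \le\ \vn(I^{(k)})\ \le\ \ah(I)(k-1)+h(d-1).
$$}

Each bound is attained, for all $k$ at once, by suitable complete intersections.

Section \ref{sec5} shows that neither the error term nor the restriction to minimal primes can be dropped from Theorem \ref{Thm:main}. For an explicit scheme of twelve fat points in $\mathbb P^2_\CC$ we obtain
$$
\lim_{k\to\infty}\frac{\vn(I^{(k)})}{k}=\ah(I)=\frac{21+\sqrt3}{6},
$$
so the $\vn$-function is not eventually quasi-linear (Theorem \ref{Thm:irrational}). Irrational Waldschmidt constants are predicted by Nagata's conjecture, but this example does not depend on it. In every positive characteristic we construct an ideal with an embedded prime $\p$ for which $\vn_\p(I^{\langle k\rangle})/k$ has no limit (Theorem \ref{Thm:embedded}). We leave open whether this limit exists at embedded primes in characteristic zero.

The Frobenius technique used below comes from Hochster and Huneke \cite{HH90,HH02}; see also \cite{ELS,BMS}. For symbolic powers in polynomial rings, the estimate $\alpha(I^{(k)})=\ah(I)k+O(1)$ is a known consequence of \cite{ELS,HH02}. Theorem \ref{Thm:roots} is an algebraic relative of the results of Nakayama \cite{Nak} and Musta\c t\u a \cite{Mu} on asymptotic base loci.

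\section{How to bound the $\vn$-number of a symbolic power?}\label{sec1}

In Sections \ref{sec1}--\ref{sec3}, $R$ is a standard graded domain which is geometrically reduced over the field $K=R_0$. We fix graded ideals $I\neq0$ and $J$, set $I_k=(I^k:J^\infty)$, and assume that $I_1\ne R$. For $k\le0$ we put $I^k=I_k=R$.

The set $\Lambda=\bigcup_k\Ass(I^k)$ is finite \cite{B}. By prime avoidance, there is a homogeneous $u\in J$ outside all the primes of $\Lambda$ that do not contain $J$. Then
$$
I_k=I^kR_u\cap R\qquad\text{for all }k .
$$
To obtain $I_k=I^{(k)}$, take for $J$ the intersection of the primes of $\Lambda$ that are not minimal over $I$. To obtain $I_k=I^{\langle k\rangle}$, take the intersection of those that are contained in no associated prime of $I$. An empty intersection is $R$.

The following bound will be used repeatedly.

\begin{Proposition}\label{Prop:witness}
There is a constant $C_0$ with the following property. Let $r<k$ be integers, let $f\in I_r\setminus I_k$ be homogeneous, and let $\p$ be a minimal prime of $(I_k:f)$. Then
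$$
\vn_\p(I_k)\le\deg f+C_0(k-r).
$$
\end{Proposition}

For its proof we need a consequence of the Noetherian property of $\gr_I(R)$.

\begin{Lemma}\label{Lemma:gr}
Let $\p\in\Lambda$. There are a homogeneous $g\notin\p$ and an integer $e\geq1$ such that, for all $0\le r<k$:
\begin{enumerate}
\item[\textup{(a)}] $g^{k-r}(I^r\cap I^kR_\p)\subseteq I^k$. In particular, $I^kR_\p\cap R=I^kR_g\cap R$.
\item[\textup{(b)}] An element of $I^rR_\p/I^kR_\p$ that is killed by a power of $\p$ is killed by $\p^{e(k-r)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The kernel of $\gr_I(R)\to\gr_I(R_\p)$ is a finitely generated bigraded ideal, so it is killed by one homogeneous element $g\in R\setminus\p$. The elements of $\gr_I(R_\p)$ killed by a power of $\p$ also form a finitely generated ideal, so they are all killed by one power $\p^e$. This proves both statements when $k-r=1$. The general case follows by induction on $k-r$.
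\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:witness}]
We may assume that $r\ge0$. We have $\p\in\Ass(I_k)$, so $\p\in\Lambda$ and $u\notin\p$. Take $g$ and $e$ as in Lemma \ref{Lemma:gr}.

The class of $f$ in $I^rR_\p/I^kR_\p$ is nonzero and is killed by a power of $\p$. By part (b) of the lemma, there is a product $M$ of fewer than $e(k-r)$ minimal homogeneous generators of $\p$ such that
$$
Mf\notin I^kR_\p\qquad\text{and}\qquad\p Mf\subseteq I^kR_\p .
$$
Choose $N$ with $u^Nf\in I^r$. Part (a) gives $u^Ng^{k-r}\p Mf\subseteq I^k$, hence $\p\subseteq(I_k:g^{k-r}Mf)$. The opposite inclusion holds because $g^{k-r}Mf\notin I^kR_\p=I_kR_\p$. Thus
$$
\vn_\p(I_k)\le\deg f+(k-r)(\deg g+e\,\omega(\p)).
$$
Since $\Lambda$ is finite, the assertion follows.
\end{proof}

\section{Approximate fractional powers of forms}\label{sec2}

Let $\mu$ be the minimal number of generators of $I$. The next theorem produces a form that behaves like $f^t$. It is essential that the constant $C$ depends neither on $f$ nor on $t$, and that $t$ may be arbitrarily small.

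\begin{Theorem}\label{Thm:roots}
Let $g\in R$ be a nonzero homogeneous element. There is an integer $C\geq1$ with the following property. Let $a,b\ge1$ be integers, and let $f\in I_a$ be homogeneous with $f\notin I^bR_g$. Let $t>0$ be rational, and let $k\ge t(b+C)+C$ be an integer. Then there is a homogeneous $G\in R$ such that
$$
\deg G\le t\deg f+C,\qquad G\in I_{\lceil ta\rceil-\mu},\qquad G\notin I^kR_g .
$$
\end{Theorem}

The proof uses reduction to characteristic $p$. There, $q$ always denotes a power of $p$, and $L^{[q]}$ is the ideal generated by the $q$th powers of the elements of $L$. If $L$ is generated by $s$ elements and $r\geq1$, the pigeonhole principle gives
\begin{equation}\label{eq:pigeon}
L^N\subseteq(L^r)^{[q]}\qquad\text{whenever}\quad N>q(r-1)+s(q-1).
\end{equation}
We also need the discriminant argument of \cite[Section 6]{HH90}, in the following form.

\begin{Lemma}\label{Lemma:disc}
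Let $A=\kappa[x_1,\dots,x_n]$, with $\kappa$ perfect of characteristic $p$, and let $B\supseteq A$ be a finite torsion-free $A$-algebra. Let $\theta_1,\dots,\theta_s\in B$ be a basis of $B\otimes_A\Frac A$, and suppose that $c=\det(\Tr(\theta_i\theta_j))\ne0$. Then for every $q$ and every $F\in B$ there are unique elements $G_\beta(F)\in B$, indexed by $\beta\in\{0,\dots,q-1\}^n$, with
$$
c^qF=\sum_\beta x^\beta G_\beta(F)^q .
$$
The maps $G_\beta$ are additive, and $G_\beta(z^qF)=zG_\beta(F)$ for all $z\in B$.
\end{Lemma}

\begin{proof}
Since $A$ is normal, the traces of elements of $B$ lie in $A$. The elements $\theta_i^q$ have discriminant $c^q\neq0$, so they form a basis too. Cramer's rule gives $c^qF=\sum_ib_i\theta_i^q$ with $b_i\in A$. Write $b_i=\sum_\beta x^\beta b_{i\beta}^q$ and put $G_\beta(F)=\sum_ib_{i\beta}\theta_i$. Uniqueness holds because the products $x^\beta\theta_i^q$ are linearly independent over $(\Frac A)^q$. The last assertions follow from uniqueness.
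\end{proof}

If $B$ is graded and $c,F$ are homogeneous, uniqueness also shows that every nonzero $G_\beta(F)$ is homogeneous, of degree $\deg c+(\deg F-|\beta|)/q$.

\begin{proof}[Proof of Theorem \ref{Thm:roots}]
We may assume that $IR_g\ne R_g$, since otherwise there is no such $f$. The conclusion is a non-containment between graded components of two ideals, and both ideals commute with extension of the ground field. After a purely transcendental extension, we may therefore assume that $K$ is infinite.\smallskip

\noindent\textsc{Step 1. The constant.} Let $n=\dim R$. As $R$ is geometrically reduced, general linear forms $x_1,\dots,x_n$ give a Noether normalization $A=K[x_1,\dots,x_n]$ with $\Frac R$ separable over $\Frac A$. Choose a basis $\theta_1,\dots,\theta_s$ of this field extension consisting of homogeneous elements of $R$. Its discriminant $c\in A$ is nonzero and homogeneous.

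Let $\nu_1,\dots,\nu_l$ be the Rees valuations of $IR_g$, normalized by $\nu_i(I)=1$. An element $y\in R_g$ is integral over $I^mR_g$ if and only if $\nu_i(y)\ge m$ for all $i$ \cite[Chapter 10]{HS}. Moreover, the Rees algebra of $IR_g$ has finite normalization. So we can choose an integer $C\geq1$ such that
$$
C\ge\deg c,\qquad C\ge\nu_i(c)\ \text{ for all } i,\qquad
\overline{I^{m+C}R_g}\subseteq I^mR_g\ \text{ for all } m\geq1 .
$$

Now let $f,a,b,t,k$ be as in the statement, and write $t=t_1/t_2$ with positive integers $t_1,t_2$. Since $f\notin I^bR_g$, we have $\nu_i(f)<b+C$ for some $i$. The element $y=c^{t_2}f^{t_1}$ then satisfies $\nu_i(y)<t_2C+t_1(b+C)\le t_2k$. Hence $y$ is not integral over $I^{t_2k}R_g$.\smallskip

\noindent\textsc{Step 2. Specialization.} Put $r=\lceil ta\rceil-\mu$, $D=t\deg f+C$ and $L=I_r$, and fix homogeneous generators of $L$. Suppose that no form $G$ as required exists. Then all of the following hold.
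\begin{enumerate}
\item[(i)] $R$ is finite and torsion-free over $A$, and the $\theta_i$ are a basis of $R\otimes_A\Frac A$ with discriminant $c\ne0$.
\item[(ii)] $I$ is generated by $\mu$ forms, and $f\in I^aR_u$.
\item[(iii)] $I^r\subseteq L$ and $(L:u)=L$.
\item[(iv)] The generators of $L$ of degree at most $D$ lie in $I^kR_g$.
\item[(v)] $y$ is not integral over $I^{t_2k}R_g$.
\end{enumerate}
These data are defined over a finitely generated subring $Z\subseteq K$. By generic freeness, after inverting a nonzero element of $Z$, conditions (i)--(iv) hold in every closed fibre. For torsion-freeness, one spreads out an embedding of $R$ into a free $A$-module.

The same is true of (v). Put $\mathfrak a=I^{t_2k}R_g$ and $\mathfrak b=\mathfrak a+(y)$. Condition (v) says that $\mathfrak b^{i+1}/\mathfrak a\mathfrak b^i\ne0$ for all $i$. Apply generic freeness to the models of
$$
\bigoplus_{i\geq0}\mathfrak b^i/\mathfrak b^{i+1}\qquad\text{and}\qquad\bigoplus_{i\geq0}\mathfrak b^{i+1}/\mathfrak a\mathfrak b^i,
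$$
which are finite modules over the Rees algebra of $\mathfrak b$. We may thus assume that all their components are $Z$-free. Then all powers of $\mathfrak b$ commute with passage to the fibres, and the quotients $\mathfrak b^{i+1}/\mathfrak a\mathfrak b^i$ remain nonzero.

We pass to a closed fibre and keep the notation. The ground field is now finite, and only (i)--(v) will be used.\smallskip

\noindent\textsc{Step 3. The contradiction.} Let $q$ be large and $j=\lfloor tq\rfloor$. Since $ta>r+\mu-1$, we have $aj\ge q(r+\mu-1)$. By (ii) and \eqref{eq:pigeon},
$$
f^j\in(I^r)^{[q]}R_u;
$$
this is trivial if $r\le0$. By Lemma \ref{Lemma:disc}, every $G_\beta(f^j)$ lies in $I^rR_u$, hence in $L$ by (iii). These forms have degree at most $\deg c+(j/q)\deg f\le D$, so they lie in $I^kR_g$ by (iv). Consequently
$$
c^qf^j=\sum_\beta x^\beta G_\beta(f^j)^q\in I^{qk}R_g .
$$
As $jt_2\le qt_1$, the element $y^q$ is a multiple of $(c^qf^j)^{t_2}$. Thus $y^q\in(I^{t_2k}R_g)^q$, which contradicts (v).
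\end{proof}

\section{Asymptotic behaviour of the $\vn$-functions}\label{sec3}

Since $I_aI_b\subseteq I_{a+b}$, the sequence $\alpha(I_k)$ is subadditive. Hence
$$
\ah=\lim_{k\to\infty}\frac{\alpha(I_k)}k=\inf_{k\geq1}\frac{\alpha(I_k)}k
$$
exists. We now come to the main result.

\begin{Theorem}\label{Thm:main}
Let $I\ne0$ and $J$ be graded ideals of $R$, let $I_k=(I^k:J^\infty)$, and suppose that $I_1\ne R$.
\begin{enumerate}
\item[\textup{(a)}] For every $\p\in\Min(I_1)$ there is a real number $a_\p$ with $\vn_\p(I_k)=a_\p k+O(1)$.
\item[\textup{(b)}] $\vn(I_k)=\ah k+O(1)$.
\end{enumerate}
\end{Theorem}

We treat the two statements separately. The first follows from a comparison between any two terms of the local $\vn$-function.

\begin{Proposition}\label{Prop:compare}
Let $\p\in\Min(I_1)$. There is a constant $C_1$ such that, for all sufficiently large $k$ and $m$,
$$
\left|\frac{\vn_\p(I_k)}k-\frac{\vn_\p(I_m)}m\right|\le C_1\Big(\frac1k+\frac1m\Big).
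$$
\end{Proposition}

\begin{proof}
The prime $\p$ is minimal over $I$ and does not contain $u$. Choose $g$ as in Lemma \ref{Lemma:gr}, and then $C$ as in Theorem \ref{Thm:roots}. By Ratliff \cite[Corollary 4.2]{Ra}, we have $(I^m:I)=I^{m-1}$ for all large $m$. Fix such an $m\geq2$, and let $k>C$.

Let $f$ be a form of degree $\vn_\p(I_m)$ with $(I_m:f)=\p$. Then $f\notin I^mR_g$. Also $If\subseteq I_m$, so $f\in I_{m-1}$. Apply Theorem \ref{Thm:roots} with
$$
a=m-1,\qquad b=m,\qquad t=\frac{k-C}{m+C}\le\frac km .
$$
With $r=\lceil t(m-1)\rceil-\mu$, we obtain a form $G\in I_r$ such that
$$
\deg G\le\frac km\vn_\p(I_m)+C\qquad\text{and}\qquad G\notin I^kR_g .
$$
By Lemma \ref{Lemma:gr}(a), $G\notin I^kR_\p$. Thus $I^k\subseteq(I_k:G)\subseteq\p$, and $\p$ is a minimal prime of $(I_k:G)$. Furthermore,
$$
0<k-r\le C+\mu+(C+1)t .
$$
Proposition \ref{Prop:witness} now gives
$$
\vn_\p(I_k)\le\frac km\vn_\p(I_m)+C_1\Big(1+\frac km\Big),
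$$
with $C_1$ independent of $k$ and $m$. Divide by $k$. No relation between $k$ and $m$ was assumed, so the same inequality holds with their roles exchanged.
\end{proof}

The second statement requires control of the initial degrees.

\begin{Lemma}\label{Lemma:alpha}
There is a constant $C_2$ such that $\ah k\le\alpha(I_k)\le\ah k+C_2$ for all $k\geq1$. Moreover, $\ah>0$.
\end{Lemma}

\begin{proof}
The lower bound is clear. Fix $j,a\ge1$, and let $f\in I_a$ be a nonzero form of degree $\alpha(I_a)$. Apply Theorem \ref{Thm:roots} with $g=1$, $b=\deg f+1$, $t=(j+\mu)/a$ and any admissible $k$. The resulting form is a nonzero element of $I_j$, so
$$
\alpha(I_j)\le(j+\mu)\frac{\alpha(I_a)}{a}+C .
$$
Taking the infimum over $a$ gives the upper bound.

If $\ah=0$, every $I_k$ meets the finite-dimensional space $R_{\le C_2}$ nontrivially. As the $I_k$ decrease, their intersection is then nonzero. This contradicts Krull's intersection theorem in the domain $R_u$.
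\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
(a) By Proposition \ref{Prop:compare}, $\vn_\p(I_k)/k$ is a Cauchy sequence. Let $a_\p$ be its limit. Letting $m\to\infty$ in that proposition, we get $|\vn_\p(I_k)-a_\p k|\le C_1$ for all large $k$.

(b) If $(I_k:f)$ is prime, it contains $I$, so $If\subseteq I_k$. Therefore $\vn(I_k)\ge\ah k-\alpha(I)$.

For the upper bound, choose an integer $s$ with $\ah s>C_2$, and let $k>s$. By Lemma \ref{Lemma:alpha}, there is a nonzero form $f\in I_{k-s}$ with
$$
\deg f\le\ah(k-s)+C_2<\ah k\le\alpha(I_k).
$$
Thus $f\notin I_k$, and Proposition \ref{Prop:witness} gives $\vn(I_k)\le\ah k+C_0s$.
\end{proof}

We record the consequences for symbolic powers.

\begin{Corollary}\label{Cor:reg}
Let $I\subset R$ be a nonzero proper graded ideal. For $\p\in\Min(I)$, let $a_\p=\lim_k\vn_\p(I^{(k)})/k$.
\begin{enumerate}
\item[\textup{(a)}] $\lim_k\vn(I^{(k)})/k=\min_\p a_\p=\ah(I)$.
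\item[\textup{(b)}] $a_\p\le\omega(I^{(m)})/m$ for all $m\ge1$.
\item[\textup{(c)}] There is a constant $C$ with $\vn_\p(I^{(k)})\le\reg(I^{(k)})+C$ for all $\p$ and $k$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (a) follows from the theorem, since $\Ass(I^{(k)})=\Min(I)$.

For (b), the minimal generators of $I^{(m)}$ generate the $m$th component of $\gr_I(R_\p)$. The irrelevant ideal of this ring is not nilpotent, so one of these generators, say $F$, has non-nilpotent image. Then $F^j\in I^{(jm)}$ and $F^j\notin I^{jm+1}R_\p$ for all $j$. By Proposition \ref{Prop:witness}, $\vn_\p(I^{(jm+1)})\le j\deg F+C_0$, which gives (b).

Part (c) follows from (b), Theorem \ref{Thm:main}(a) and $\omega(I^{(k)})\le\reg(I^{(k)})$.
\end{proof}

\section{Sharp bounds for radical ideals}\label{sec4}

In this section $S=K[x_1,\dots,x_n]$ with $K$ perfect. For a prime $\p$, we denote by $\ord_\p$ the order valuation of the regular local ring $S_\p$.

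\begin{Theorem}\label{Thm:radical}
Let $I\subset S$ be a nonzero proper graded radical ideal. Let $h$ be the largest height of a minimal prime of $I$, and let $d=\omega(I)$. The following hold for all $k\ge1$.
\begin{enumerate}
\item[\textup{(a)}] $\ah(I)(k-1)\le\vn(I^{(k)})\le\ah(I)(k-1)+h(d-1)$.
\item[\textup{(b)}] If $\p\in\Min(I)$ has height $h$, then
$$
a_\p(k-1)\le\vn_\p(I^{(k)})\le a_\p(k-1)+h(d-1).
$$
Moreover, $a_\p$ is the infimum of $(\deg F)/m$ over all $m\ge1$ and all forms $F\in I^{(m)}$ with $\ord_\p F=m$.
\end{enumerate}
\end{Theorem}

For $k=1$, bounds of this kind are classical in linkage and interpolation; compare \cite{CP}.

Both bounds in (a) are optimal. If $I$ is a prime complete intersection of forms of degree $d$, then $\ah(I)=d$ and $\vn(I^{(k)})=d(k-1)$. On the other hand, let $I=(x_{i1}\cdots x_{id}:1\le i\le h)$ and $\p=(x_{11},\dots,x_{h1})$. A monomial $f=\prod x_{ij}^{e_{ij}}$ satisfies $(I^{(k)}:f)=\p$ exactly when $\sum_ie_{i1}=k-1$ and $e_{ij}>e_{i1}$ for all $j>1$. By symmetry, $\vn(I^{(k)})=d(k-1)+h(d-1)$.

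The proof rests on the next lemma, in which a Hasse derivative isolates one Frobenius coefficient. As far as we recall, this device appears in recent work of H\`a and Sivakumar on Demailly's conjecture, and we claim no novelty for it.

\begin{Lemma}\label{Lemma:Hasse}
Suppose that $K$ has characteristic $p$. Let $L\subset S$ be a graded ideal and $\p$ a graded prime of height $c$. Let $F$ be a form with $\p F\subseteq L^{[q]}$ and $F\notin L^{[q]}S_\p$. Then $\p\in\Ass(L)$, and
$$
q\vn_\p(L)+c(q-1)\le\deg F .
$$
\end{Lemma}

\begin{proof}
Write $F=\sum_\beta x^\beta G_\beta^q$ with $\beta\in\{0,\dots,q-1\}^n$. From $\p^{[q]}F\subseteq L^{[q]}$ we get $\p G_\beta\subseteq L$ for all $\beta$. Some $G_\beta$ is not in $LS_\p$. Choose one with $|\beta|$ maximal. Then $(L:G_\beta)=\p$ and $q\deg G_\beta+|\beta|=\deg F$. It remains to show that $|\beta|\ge c(q-1)$.

If $\delta$ is an $S^q$-linear differential operator of order at most $i$, then $\p^{i+1}\delta(F)\subseteq L^{[q]}$. This follows by induction on $i$ from the identity $z\delta(F)=\delta(zF)-[\delta,z](F)$ for $z\in\p$, because $\delta$ preserves $L^{[q]}$.

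Apply this to the Hasse derivative $\partial^{(\beta)}$. By the choice of $\beta$,
$$
\partial^{(\beta)}F=\sum_{\gamma\ge\beta}\binom\gamma\beta x^{\gamma-\beta}G_\gamma^q\equiv G_\beta^q\pmod{L^{[q]}S_\p}.
$$
Since Frobenius is flat, we obtain
$$
\p^{|\beta|+1}S_\p\subseteq(L^{[q]}:G_\beta^q)S_\p=\p^{[q]}S_\p .
$$
The ring $S_\p$ is regular of dimension $c$, so this forces $|\beta|+1>c(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:radical}]
If $(I^{(k)}:f)=\p$, then $f\in I^{(k-1)}$ and $\ord_\p f=k-1$. This gives the lower bound in (a). It also gives the lower bound in (b), with the stated infimum in place of $a_\p$.

Let $F\in I^{(m)}$ be a form with $\ord_\p F=m\geq1$ for some $\p\in\Min(I)$. We claim that
\begin{equation}\label{eq:claim}
\vn_{\q}(I^{(k)})\le(k-1)\frac{\deg F}m+h(d-1)
\end{equation}
for some $\q\in\Min(I)$, and that one can take $\q=\p$ if $\p$ has height $h$. Every nonzero form $F\in I$ satisfies the hypothesis with $m=\min_\p\ord_\p F$. So the claim gives both upper bounds on taking infima. Dividing by $k$ then identifies the infimum in (b) with $a_\p$.\smallskip

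\noindent\textsc{Case 1. $K$ has characteristic $p$.} Put $L=I^{(k)}$ and $j=\lfloor q(k-1)/m\rfloor$. By flatness of Frobenius, $\Ass(L^{[q]})=\Min(I)$. As $\ord_\p F^j<qk$, we have $F^j\notin L^{[q]}$. Let $e\ge0$ be maximal with $I^eF^j\not\subseteq L^{[q]}$. Choose a product $M$ of $e$ minimal generators of $I$, and a prime $\q\in\Min(I)$, with $MF^j\notin L^{[q]}S_\q$. Let $c$ be the height of $\q$. Since $IS_\q=\q S_\q$, inclusion \eqref{eq:pigeon} yields
\begin{equation}\label{eq:e}
e+jm\le q(k-1)+c(q-1),\qquad\text{hence}\qquad e\le c(q-1)+m .
\end{equation}

Suppose that $\p$ has height $h$. We check that one can then take $\q=\p$. Put $N=q(k-1)+h(q-1)$, and identify the completion of $S_\p$ with a power series ring in $h$ variables with maximal ideal $\mathfrak n$. Every monomial outside $(\mathfrak n^k)^{[q]}$ divides a monomial of degree $N$ outside this ideal. Applying this to a term of $F^j$ of degree $jm$, we see that $I^{N-jm}F^j\not\subseteq L^{[q]}S_\p$. By \eqref{eq:e}, $e=N-jm$, and $\q=\p$ is an admissible choice.

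In either situation, fix a form $s_\q\in(I:\q)\setminus\q$, independent of $q$. By the maximality of $e$, we have $\q\,s_\q MF^j\subseteq L^{[q]}$. Lemma \ref{Lemma:Hasse} and \eqref{eq:e} give
$$
q\vn_\q(L)\le\deg s_\q+dm+c(d-1)(q-1)+q(k-1)\frac{\deg F}m .
$$
Some $\q$ occurs for infinitely many $q$. Dividing by $q$ and letting $q\to\infty$ proves \eqref{eq:claim}.\smallskip

\noindent\textsc{Case 2. $K$ has characteristic zero.} Fix $k$, $m$ and $F$. Since $I^{(k)}$ has no embedded primes, $\vn_\q(I^{(k)})$ is the initial degree of $(I^{(k)}:\q)/I^{(k)}$ \cite[Theorem 3.2]{GRV}.

Spread out the data over a finitely generated subring of $K$. In a general closed fibre, $I$ remains radical, and each minimal prime becomes an intersection of minimal primes of the same height. The ideals $I^{(k)}$, $I^{(m)}$ and $\p^{(m+1)}$ specialize to the corresponding symbolic powers. Indeed, each is obtained from an ordinary power by saturating with a form that vanishes on the singular locus of $V(I)$ but on no component. By generic freeness, the modules $(I^{(k)}:\q)/I^{(k)}$ specialize as well, and they keep their Hilbert functions.

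In the fibre, $F$ lies in $I^{(m)}$ and has order exactly $m$ along some component of the specialization of $\p$. Case 1 provides a nonzero element of the required degree in one of the specialized modules $(I^{(k)}:\q)/I^{(k)}$, with $\q=\p$ if $\p$ has height $h$. Hence \eqref{eq:claim} holds over $K$.
\end{proof}

\section{Irrational limits and embedded primes}\label{sec5}

We first show that the bounded error in Theorem \ref{Thm:main} cannot be replaced by a periodic one. The form
$$
\Phi=(x^3-y^3)(y^3-z^3)(z^3-x^3)
$$
defines nine lines in $\mathbb P^2_\CC$. They meet in twelve points $P_1,\dots,P_{12}$, with three lines through each point and four points on each line. We take $P_1=(1:0:0)$ and $P_2=(1:1:1)$, which lie on a common line of the arrangement. Let $\p_i\subset\CC[x,y,z]$ be the ideal of $P_i$.

\begin{Theorem}\label{Thm:irrational}
Let $\tau=(21+\sqrt3)/6$.
\begin{enumerate}
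\item[\textup{(a)}] For $I=\p_1^2\cap\p_2^2\cap\p_3\cap\dots\cap\p_{12}$, we have $\vn(I^{(k)})=\tau k+O(1)$.
\item[\textup{(b)}] For the radical ideal
$$
L=\p_1\cap\p_2\cap\bigcap_{i=3}^{12}(\p_i,w_1w_2w_3)\cap(w_1w_2,w_1w_3,w_2w_3)
$$
of $\CC[x,y,z,w_1,w_2,w_3]$, we have $\vn(L^{(k)})=\frac{\tau+3}2\,k+O(1)$.
\end{enumerate}
In particular, neither function is eventually quasi-linear.
\end{Theorem}

As in Cutkosky's examples for the regularity \cite{Cu}, the irrationality comes from a round cone of divisors.

\begin{proof}
By Theorem \ref{Thm:main}, it suffices to compute the Waldschmidt constants.

(a) Let $X$ be the blowup of the twelve points, with exceptional curves $E_i$, and let $H$ be the pullback of a line. The strict transforms $\Gamma_1,\dots,\Gamma_9$ of the nine lines are disjoint, have self-intersection $-3$, and satisfy $\sum_j\Gamma_j\equiv9H-3\sum_iE_i$.

It is known that contracting these curves gives the quotient of the abelian surface $E\times E$, where $E=\CC/\mathbb Z[e^{2\pi i/3}]$, by the scalar action of the cube roots of unity; see \cite{To}. On an abelian surface, a real divisor class of square zero is nef or anti-nef. It follows that a real class $N$ on $X$ is nef whenever $N\cdot\Gamma_j=0$ for all $j$, $N^2=0$ and $N\cdot H>0$.

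Put $n_j=(E_1+E_2)\cdot\Gamma_j$, so that $\sum n_j=6$ and $\sum n_j^2=8$. Let $\eta=\tau-3=(3+\sqrt3)/6$, and set
$$
N=\eta H-E_1-E_2+\frac13\sum_j(\eta-n_j)\Gamma_j .
$$
Then $N\cdot\Gamma_j=0$ for all $j$, $N\cdot H=4\eta-2>0$, and
$$
N^2=\eta^2-2+\frac13\sum_j(\eta-n_j)^2=4\eta^2-4\eta+\frac23=0 .
$$
So $N$ is nef. Since $\eta<1$, the class
$$
D=\tau H-2E_1-2E_2-\sum_{i\ge3}E_i\equiv N+\frac13\sum_j(1-\eta+n_j)\Gamma_j
$$
is pseudoeffective, and $D\cdot N=0$. For $\delta>0$, the class $D+\delta H$ is big, whereas $(D-\delta H)\cdot N<0$. Hence $\ah(I)=\tau$.

(b) Let $k$ be even. The ideal $L^{(k)}$ is spanned by the products $Gw_1^{b_1}w_2^{b_2}w_3^{b_3}$, with $G\in\CC[x,y,z]$ homogeneous, that satisfy the following conditions, where $s=\min_jb_j$:
$$
b_i+b_j\ge k\ \ (i\ne j),\qquad\ord_{\p_i}G\ge k\ \ (i\le2),\qquad\ord_{\p_i}G\ge k-s\ \ (i\ge3).
$$
Taking all $b_j=k/2$ and $G\in I^{(k/2)}$ shows that $\ah(L)\le(\tau+3)/2$.

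Conversely, if $s\le k/2$, then $G\in I^{(k/2)}$ and $\sum b_j\ge3k/2$. If $s>k/2$, then $G^3\Phi^{s-k/2}\in I^{(3k/2)}$, so $\deg G+3(s-k/2)\ge\tau k/2$, while $\sum b_j\ge3s$. In both cases the product has degree at least $(\tau+3)k/2$.
\end{proof}

For ordinary powers, the linearity theorem of \cite{FS1,Co} holds at embedded primes too. Our last result shows that this part of it does not survive the loss of finite generation.

\begin{Theorem}\label{Thm:embedded}
Let $K$ be a field of characteristic $p>0$, and let $S=K[x,y,w,z_1,z_2]$, $\q=(z_1,z_2)$ and $\p=(w,z_1,z_2)$. There is a graded ideal $I\subset S$ with $\Ass(I^{\langle k\rangle})=\{\q,\p\}$ for all $k\geq1$, such that
$$
\liminf_{k\to\infty}\frac{\vn_\p(I^{\langle k\rangle})}k=11,\qquad
\limsup_{k\to\infty}\frac{\vn_\p(I^{\langle k\rangle})}k\ge11+\frac1{p+1}.
$$
\end{Theorem}

\begin{proof}
Let $\sigma(k)$ be the least degree of a nonzero triple of forms $(a_1,a_2,a_3)$ in $K[x,y]$ with
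\begin{equation}\label{eq:syz}
a_1x^k+a_2y^k+a_3(x+y)^k=0 .
\end{equation}
The oscillation of this function is familiar from the work of Han and Monsky \cite{Mo}. We need only two facts. First, $\sigma(qk)=q\sigma(k)$, by flatness of Frobenius. Second, $\sigma(1)=0$ and $\sigma(p+1)\ge1$. It therefore suffices to construct $I$ with
\begin{equation}\label{eq:goal}
\vn_\p(I^{\langle k\rangle})=11k+\sigma(k)\qquad\text{for all }k\ge1 .
\end{equation}

\noindent\textsc{The ideal.} Let $B=K[x,y,w]_{(w)}$ and $D=(B[\varepsilon]/(\varepsilon^2))^3$. Grade $B[z]=B[z_1,z_2]$ by the degree in $z$, and consider the $B$-algebra map
$$
\rho\colon B[z]\to D,\qquad f\mapsto\big(f(1,\varepsilon),\,f(\varepsilon,1),\,f(1+\varepsilon,1)\big).
$$
Put $\varphi=z_1^2z_2^2(z_1-z_2)^2$. On $B[z]_N$ the map $\rho$ has kernel $\varphi B[z]_{N-6}$, and it is surjective for $N\ge5$. Both facts already hold with $K$ in place of $B$.

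The element $c=(y(x+y),\,x(x+y),\,xy)$ is a unit of $D$. Choose $T,T_1,T_2\in K[x,y]_2\otimes K[z]_{11}$ with
$$
\rho(T)=c,\qquad\rho(T_1)=\varepsilon c\cdot(1,-1,0),\qquad\rho(T_2)=\varepsilon c\cdot(0,1,-1),
$$
and set
$$
Q=\varphi\q^5+\q^{12}+(T,wT_1,wT_2),\qquad I=QS_\p\cap S .
$$

\noindent\textsc{Its powers.} Let $\Theta=\{\theta\in B^3:\theta_1+\theta_2+\theta_3=0\}$ and $\Omega=B\cdot1+w\varepsilon\Theta$. Then $\Omega$ is a subring of $D$. Let $V_k$ be the component of $Q^kB[z]$ of degree $11k$, so that $V_k=V_1^k$. We claim that
$$
V_k=\{f\in B[z]_{11k}:\rho(f)\in c^k\Omega\}.
$$
Clearly $\rho(V_k)=c^k\Omega$, so we must show that $V_k\supseteq\varphi B[z]_{11k-6}$. This holds for $k=1$. If it holds for $k$, then
$$
V_{k+1}\supseteq\varphi\big(\varphi B[z]_{11k-1}+T\,B[z]_{11k-6}\big)=\varphi B[z]_{11k+5},
$$
because $\rho(T\,B[z]_{11k-6})=D$. The claim follows.

For $k\ge2$, the module $B[z]_{12}V_{k-1}$ contains the kernel of $\rho$ in degree $11k+1$ and maps onto $D$. Thus $Q^kB[z]$ contains all forms of degree greater than $11k$; for $k=1$ this holds by definition. In particular $B[z]/Q^kB[z]$ is local, and
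$$
S_\p/I^kS_\p=B[z]/Q^kB[z]\cong\bigoplus_{N<11k}B[z]_N\ \oplus\ D/c^k\Omega .
$$
The $B$-torsion submodule of this module is $\varepsilon c^k\Theta/w\varepsilon c^k\Theta$. It is nonzero and is killed by $\p$, so it is the socle of $S_\p/I^kS_\p$. Taking $k=1$ gives $\Ass(I)=\{\q,\p\}$. Hence $I^{\langle k\rangle}=I^kS_\p\cap S$, and this ideal has the same two associated primes.\smallskip

\noindent\textsc{The $\vn$-number.} A form $f$ satisfies $(I^{\langle k\rangle}:f)=\p$ exactly when its class is a nonzero element of this socle. Suppose that it does, and let $f'$ be its component of degree $11k$ in $z$. The coefficient of $\varepsilon$ in $\rho(f')$ is a triple $(a_1,a_2,a_3)$ of forms of degree $\deg f-11k$ in $K[x,y,w]$. It lies in $c^k\Theta$ but not in $wc^k\Theta$. Membership in $c^k\Theta$ is precisely equation \eqref{eq:syz}. Setting $w=0$ gives a nonzero solution in $K[x,y]$, so $\deg f\ge11k+\sigma(k)$.

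Conversely, let $(a_1,a_2,a_3)$ be a nonzero solution of \eqref{eq:syz} of degree $\sigma(k)$. Choose $f\in K[x,y]_{\sigma(k)}\otimes K[z]_{11k}$ with $\rho(f)=\varepsilon(a_1,a_2,a_3)$. Its class is a nonzero element of the socle. This proves \eqref{eq:goal}.
\end{proof}

\end{document}
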